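\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{exa}{Example}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbG}{\mathbb{G}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\bbK}{\mathbb{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\scrC}{\mathscr{C}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\sfE}{\mathsf{E}}
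\newcommand{\sfV}{\mathsf{V}}
\newcommand{\Rc}{R_{\mathrm{cr}}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\allowdisplaybreaks

\begin{document}
\title{Exact Asymptotics for Soft Covering}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This work determines the expected total variation distance in the soft-covering lemma up to a factor $1+o(1)$, for both i.i.d.\ and constant-composition random codebooks. The result covers every non-degenerate discrete memoryless channel and every rate above the mutual information, with no lattice, non-singularity or positivity assumption. Previously, the exponent was known for both ensembles, and the order of magnitude for the i.i.d.\ ensemble. The leading constant comes from a Gaussian law at and above a critical rate, and from a stable, semi-stable or Poisson law below it. The i.i.d.\ result extends to general alphabets under a moment condition.

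For singular channels below the critical rate, we also show that no codebook improves on a random one by more than a constant factor.
\end{abstract}

\section{Introduction}

\IEEEPARstart{S}{oft} covering is the phenomenon that a random codebook of rate above the mutual information, used at the input of a memoryless channel, produces nearly the same output distribution as the law from which its codewords were drawn. It goes back to Wyner's work on common information \cite{wyner}, and it gives the achievability part of channel resolvability \cite{hanverdu}, of wiretap coding \cite{hayashi} and of channel synthesis \cite{cuff}.

The speed of this approximation has been studied with increasing precision. Let $\Delta_n$ denote the expected total variation distance at block-length $n$. Achievable exponents for $\Delta_n$ appear in \cite{hayashi,cuff}, while \cite{parizi} and \cite{yutan} give exact exponents under relative entropy and R\'enyi divergence. Yagli and Cuff \cite[Theorems 1 and 2]{yc} determined $\lim -\frac1n\log\Delta_n$ for i.i.d.\ and for constant-composition codebooks. Yassaee \cite[Theorem 3]{yassaee} then found $\Delta_n$ up to unspecified constant factors for i.i.d.\ codebooks on general alphabets. To our knowledge, that is the sharpest estimate to date. Later work has carried the i.i.d.\ exponent over to classical-quantum channels \cite{chenggao,cglq}, and has bounded the exponent of optimized codebooks \cite{hpw}.

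The purpose of this paper is to find $\Delta_n$ itself. Theorems~\ref{thm:iid} and~\ref{thm:cc} give, for the two ensembles, an explicit $K_n$ such that
\begin{equation}\label{eq:main}
\Delta_n=(1+o(1))\,K_n\,e^{-n\sfE},
\end{equation}
where $\sfE$ is the exponent of \cite{yc}. No hypothesis is added to those of \cite{yc}. For constant-composition codebooks even the power of $n$ in $K_n$ appears to be new. It depends on the cycles and the connected components of the graph of the channel, and it can differ from the i.i.d.\ power. Theorem~\ref{thm:gen} treats general alphabets.

Several ingredients are borrowed. Poissonization was applied to this problem in \cite{yc}, and the change of measure for the i.i.d.\ ensemble in \cite{yassaee}. The transition from Gaussian to stable fluctuations in sums of exponentially many random products is known from the random energy model \cite{bkl,cm,kab1}, as is the appearance of semi-stable laws in the lattice case \cite{kab2}. Here the law of the products depends on the channel output, their factors may be tied by a composition constraint, and first absolute moments must be averaged over the output. For the analogous question about the decoding error probability, see \cite{aw,honda,fmg}.

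Section~\ref{sec:not} fixes the notation and Section~\ref{sec:main} states the main results. Sections~\ref{sec:proof} and~\ref{sec:gen} prove them. Section~\ref{sec:opt} compares random codebooks with optimized ones. The appendices contain the supporting lemmas.

\section{Notation and Definitions}\label{sec:not}

Logarithms are natural. The centered Gaussian density with covariance $A$ is $\varphi_A$, and $\Phi$ is the standard normal distribution function. Except in Theorem~\ref{thm:gen} and its proof, the alphabets $\cX$ and $\cY$ are finite. We fix an input distribution $P$ and a channel $W$, with joint distribution $P_{XY}$, output distribution $P_Y$ and mutual information $I>0$. Letters of probability zero are deleted. The set $\cE=\{(x,y):W(y|x)>0\}$ is regarded as the edge set of a bipartite graph on $\cX\sqcup\cY$. We fix $R>I$ and let $M=\lceil e^{nR}\rceil$. Bold letters denote sequences of length $n$.

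\begin{definition}[Ensembles]
In the \emph{i.i.d.} case, $\cT=\cX^n$ and $\cA$ is the space of constant functions on $\cX$. In the \emph{constant-composition} case, $P$ is an $m$-type, $n$ runs through the multiples of $m$, $\cT$ is the type class of $P$, and $\cA$ is the space of all real functions on $\cX$. In both cases the random codebook consists of $M$ mutually independent codewords with law $P^n(\cdot\,|\,\cT)$, and $\bar P$ is the output distribution of $W^n$ under this input law.
\end{definition}

\begin{definition}[Soft-Covering Error]
For a codebook $\scrC=(\bx_1,\dots,\bx_M)\in\cT^M$, let
\[
\sfV(\scrC)=\sum_{\by}\Big|\frac1M\sum_{j=1}^M W^n(\by|\bx_j)-\bar P(\by)\Big|.
\]
Its expectation over the random codebook is $\Delta_n$. As in \cite{yc}, there is no factor $1/2$.
\end{definition}

\begin{definition}[Tilted Distribution]\label{def:tilt}
For $\lambda\in[1,2]$ and $\rho=1-1/\lambda$, let $J_\lambda$ be the maximizer in
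\begin{equation}\label{eq:Lambda}
\Lambda(\rho)=\max_{S}\big\{\rho D(S\|P\times S_Y)-D(S\|P_{XY})\big\}.
\end{equation}
Here $S$ ranges over the distributions on $\cE$, subject to $S_X=P$ in the constant-composition case. Let $Q_\lambda$ be the $\cY$-marginal of $J_\lambda$, and let $r(\lambda)=D(J_\lambda\|P\times Q_\lambda)$. The \emph{critical rate} is $\Rc=r(2)$. If $R\ge\Rc$, fix $\lambda=2$. Otherwise fix $\lambda\in(1,2)$ with $r(\lambda)=R$. Dropping $\lambda$ from the notation, put
\[
\ell(x,y)=\log\frac{J(x,y)}{P(x)Q(y)},\qquad L(\bx,\by)=\sum_{i=1}^n\ell(x_i,y_i),\qquad \sfE=\rho R-\Lambda(\rho).
\]
\end{definition}

Lemma~\ref{lem:tilt} in Appendix~\ref{app:tilt} shows that these objects exist, and that $\sfE$ is the exponent called $\alpha$ (i.i.d.) or $\aleph$ (constant-composition) in \cite{yc}. From now on $(X,Y)\sim J$, so that $\E[\ell]=r$.

\begin{definition}[Components]
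In the constant-composition case, let $C\in\{1,\dots,\kappa\}$ be the connected component of the graph that contains $(X,Y)$. It is a function of $X$, and also of $Y$. Choose one reference input letter in each component, and let $\xi(x)\in\{0,1\}^d$ be the vector of indicators of the other $d=|\cX|-\kappa$ input letters. In the i.i.d.\ case, let $C$ be constant, $\kappa=1$ and $d=0$. With $\pi_k=\bbP[C=k]$, put
\[
\omega_n=n!\prod_{k=1}^\kappa\frac{\pi_k^{n\pi_k}}{(n\pi_k)!}\sim(2\pi n)^{-(\kappa-1)/2}\prod_{k=1}^\kappa\pi_k^{-1/2}.
\]
Thus $\omega_n=1$ whenever $\kappa=1$.
\end{definition}

\begin{definition}[Gaussian Parameters]
Let $a\in\cA$ and $b\colon\cY\to\bbR$ minimize $\E[(\ell-a(X)-b(Y))^2]$, and let $\sigma^2$ be the minimum. Let $(Z,Z_0)\in\bbR^d\times\bbR$ be centered Gaussian with covariance
\[
\Sigma=\E\Cov\big((\E[\xi(X)|Y],\,b(Y))\,\big|\,C\big),
\]
and let $\tau^2=\Var Z_0$. Put
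\[
A=\E\Cov(\xi(X)|Y),\qquad A_0=\E\Cov(\xi(X)|C),\qquad \Omega(z)=\frac{\varphi_A(z)}{\varphi_{A_0}(0)},
\]
with $\Omega=1$ if $d=0$. In the i.i.d.\ case, $\sigma^2=\E\Var(\ell|Y)$ and $\tau^2=\Var\E[\ell|Y]$.
\end{definition}

\begin{definition}[Lattice Structure]
Two closed subgroups $\bbG\subset\bbH$ of $\bbR$ are defined by their generators, all arguments of $\ell$ being edges.
\begin{itemize}
\item In the i.i.d.\ case, $\bbG$ is generated by the differences $\ell(x,y)-\ell(x',y)$, and $\bbH$ by the differences $\ell(x,y)-\ell(x',y')$.
\item In the constant-composition case, $\bbG$ is generated by the alternating sums of $\ell$ around the cycles of the graph, and $\bbH$ by the differences $\ell(x,y)-\ell(x,y')$.
\end{itemize}
The channel is \emph{singular} for the ensemble if $\bbG=\{0\}$. All values of $L(\bx,\by)-\log M$ with $\bx\in\cT$ and $W^n(\by|\bx)>0$ lie in one coset of $\bbH$. Let $\theta_n$ be any one of these values.
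\end{definition}

For $\bbK=\bbR$, let $m_{\theta+\bbK}$ be Lebesgue measure and $\widehat\bbK=\bbR$. For $\bbK=h\bbZ$ with $h>0$, let $m_{\theta+\bbK}$ give mass $h$ to each point of $\theta+h\bbZ$, and let $\widehat\bbK=[-\pi/h,\pi/h]$. For $\bbK=\{0\}$, let $\widehat\bbK=\{0\}$.

\begin{definition}[Poisson Mean Deviations]
Let $\eta$ be a measure on $\bbR$ that integrates $\min\{e^{-\rho s},e^{(1-2\rho)s}\}$, and let $N$ be a Poisson process with intensity $e^{-s}\eta(ds)$. Put
\[
\Psi(\eta)=\E\Big|\int e^{s/\lambda}\,(N-\E N)(ds)\Big|.
\]
Let $\mu(t)=2e^{-t}t^{\lfloor t\rfloor+1}/\lfloor t\rfloor!$ be the mean absolute deviation of a Poisson variable with mean $t$. It is continuous, and $\mu(t)\le\min\{2t,\sqrt t\}$. For $\lambda<2$, and when the group in question is not $\{0\}$, put
\[
F(\theta)=\Psi(m_{\theta+\bbG}),\qquad F_0(\theta)=\int e^{s/\lambda}\mu(e^{-s})\,m_{\theta+\bbH}(ds).
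\]
\end{definition}

The functions $F$ and $F_0$ are positive, continuous and periodic; for $F$, see Lemma~\ref{lem:psi} in Appendix~\ref{app:psi}. If $\bbG=h\bbZ$, then $F(\theta)=\E|\sum_{s\in\theta+h\bbZ}e^{s/\lambda}(N_s-he^{-s})|$, where the $N_s$ are independent Poisson variables with means $he^{-s}$. If $\bbG=\bbR$, the same lemma shows that $F$ is the constant
\begin{equation}\label{eq:c}
c_\lambda=\frac{2\,|\Gamma(1-\lambda)|^{1/\lambda}}{\Gamma(1/\lambda)}.
\end{equation}

\section{Exact Soft-Covering Asymptotics}\label{sec:main}

We first recall the concentration property that turns a statement about $\Delta_n$ into one about almost all codebooks.

\begin{lemma}[{\cite[Theorem 31]{lcv}, \cite[Lemmas 1 and 2]{yc}}]\label{lem:conc}
In both ensembles, $\bbP[|\sfV(\scrC)-\Delta_n|\ge t]\le2e^{-Mt^2/2}$ for every $t>0$.
\end{lemma}

The main results follow. When $\sigma=0$, the symbol $\Phi(Z_0/\sigma)$ stands for $1\{Z_0>0\}$. The variable $U$ is uniform on the compact group $\bbH/\bbG$ and independent of $(Z,Z_0)$.

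\begin{theorem}[Exact Asymptotics, i.i.d.]\label{thm:iid}
For the i.i.d.\ ensemble and every $R>I>0$, \eqref{eq:main} holds with
\[
K_n=\begin{cases}
\sqrt{2/\pi}, & R>\Rc,\\[2pt]
\sqrt{2/\pi}\;\E\big[\Phi(Z_0/\sigma)^{1/2}\big], & R=\Rc,\\[2pt]
c_\lambda\,(2\pi n\sigma^2)^{-1/(2\lambda)}\big(1+\frac{\tau^2}{\lambda\sigma^2}\big)^{-1/2}, & R<\Rc,\ \bbG=\bbR,\\[2pt]
\E\big[\gamma_n^{1/\lambda}F(\theta_n+U-\log\gamma_n)\big], & R<\Rc,\ \bbG=h\bbZ,\\[2pt]
(2\pi n\tau^2)^{-1/2}F_0(\theta_n), & R<\Rc,\ \bbG=\{0\},
\end{cases}
\]
where $\gamma_n=\varphi_{\sigma^2}(Z_0)/\sqrt n$.
\end{theorem}

\begin{theorem}[Exact Asymptotics, Constant-Composition]\label{thm:cc}
For the constant-composition ensemble and every $R>I>0$, \eqref{eq:main} holds with
\[
K_n=\begin{cases}
\sqrt{2\omega_n/\pi}\;\E\big[\Omega(Z)^{1/2}\big], & R>\Rc,\\[2pt]
\sqrt{2\omega_n/\pi}\;\E\big[\Omega(Z)^{1/2}\,\Phi(Z_0/\sigma)^{1/2}\big], & R=\Rc,\\[2pt]
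\omega_n\,\E\big[\gamma_n^{1/\lambda}F(\theta_n+U-\log\gamma_n)\big], & R<\Rc,\ \bbG\ne\{0\},\\[2pt]
\dfrac{\omega_n^{\rho}}{\sqrt{2\pi n\tau^2}}\,\E\Big[\Omega(Z)^{1/\lambda}F_0\Big(\theta_n-\log\dfrac{\Omega(Z)}{\omega_n}\Big)\Big|Z_0=0\Big], & R<\Rc,\ \bbG=\{0\},
\end{cases}
\]
where $\gamma_n=\Omega(Z)\varphi_{\sigma^2}(Z_0)/(\omega_n\sqrt n)$.
\end{theorem}

Lemma~\ref{lem:struct} in Appendix~\ref{app:tilt} shows that every variance and covariance that must be inverted in these formulas is non-degenerate.

\begin{theorem}[General Alphabets]\label{thm:gen}
Consider the i.i.d.\ ensemble on standard Borel alphabets, with $R>I>0$. Let $I_\lambda$ be Sibson's mutual information of order $\lambda$. Suppose that $\lambda$ maximizes $(1-1/\lambda)(R-I_\lambda)$ on $[1,2]$, and that $I_{\lambda'}<\infty$ for some $\lambda'>\lambda$. Then Theorem~\ref{thm:iid} holds, with its parameters read as in Section~\ref{sec:gen}.
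\end{theorem}

\begin{rem}\label{rem:order}
Since $F$ and $F_0$ are bounded away from $0$ and $\infty$, in both ensembles $K_n=\Theta(n^{-\beta})$ with
\[
\beta=\frac{(\kappa-1)\rho}{2}+\begin{cases}0,&R\ge\Rc,\\ 1/(2\lambda),&R<\Rc,\ \text{non-singular},\\ 1/2,&R<\Rc,\ \text{singular}.\end{cases}
\]
The i.i.d.\ case, where $\kappa=1$, is the order found in \cite[Theorem 3]{yassaee}. The two ensembles have different notions of singularity. The Z-channel is non-singular for i.i.d.\ codebooks, but it is singular for constant-composition codebooks because its graph has no cycle.
\end{rem}

\begin{rem}
The Gaussian integrals are often elementary. Since $\Cov Z=A_0-A$,
\[
\E\big[\Omega(Z)^{1/2}\big]=\frac{(\det A\,\det A_0)^{1/4}}{\det\big(\frac12(A+A_0)\big)^{1/2}}.
\]
If $R<\Rc$ and $\bbG=\bbR$, the prefactor in Theorem~\ref{thm:cc} is
\[
K_n=c_\lambda\,\omega_n^\rho\Big(\frac{\det A_0}{2\pi n\sigma^2\det A}\Big)^{1/(2\lambda)}\det\Big(\mathrm{Id}+\tfrac1\lambda\diag(A,\sigma^2)^{-1}\Sigma\Big)^{-1/2}.
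\]
The sequence $n^\beta K_n$ can fail to converge only if $R<\Rc$ and $\bbH$ is a lattice.
\end{rem}

\begin{rem}
By Lemma~\ref{lem:tilt}, $2\sfE\le R-I$, so that $M\Delta_n^2\ge e^{nI-o(n)}$. Lemma~\ref{lem:conc} then shows that, for each $\delta>0$, the ratio $\sfV(\scrC)/(K_ne^{-n\sfE})$ lies in $[1-\delta,1+\delta]$ except with doubly exponentially small probability.
\end{rem}

\begin{exa}[Binary Symmetric Channel]\label{ex:bsc}
Consider i.i.d.\ uniform inputs and crossover probability $p\in(0,\frac12)$. Then $J_\lambda$ corresponds to the crossover probability $p_\lambda=p^\lambda/(p^\lambda+(1-p)^\lambda)$. With $H_2$ the binary entropy function, $\Rc=\log2-H_2(p_2)$. Here $\tau=0$, so $K_n=\sqrt{2/\pi}$ above $\Rc$ and $K_n=1/\sqrt\pi$ at $\Rc$. Below $\Rc$ we have $R=\log2-H_2(p_\lambda)$ and $\sfE=D(p_\lambda\|p)$. Moreover $\bbG=\bbH=h\bbZ$ with $h=\log\frac{1-p_\lambda}{p_\lambda}$, $\sigma^2=p_\lambda(1-p_\lambda)h^2$, and
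\[
\Delta_n\sim(2\pi n\sigma^2)^{-1/(2\lambda)}\,F\big(np_\lambda h+\tfrac12\log(2\pi n\sigma^2)\big)\,e^{-nD(p_\lambda\|p)}.
\]
\end{exa}

\section{Proof of Theorems~\ref{thm:iid} and~\ref{thm:cc}}\label{sec:proof}

We prove the formulas of Theorem~\ref{thm:cc} for both ensembles at once. Theorem~\ref{thm:iid} follows on setting $\Omega=\omega_n=1$, and using \eqref{eq:c} together with
\[
\E\big[\varphi_{\sigma^2}(Z_0)^{1/\lambda}\big]=(2\pi\sigma^2)^{-1/(2\lambda)}\big(1+\tau^2/(\lambda\sigma^2)\big)^{-1/2}.
\]

\subsection{Poissonization and Change of Measure}\label{sub:poi}

Extend the codebook to an infinite i.i.d.\ sequence $\bX_1,\bX_2,\dots$, and let $M'$ be an independent Poisson variable with mean $M$. For every $\by$,
\begin{equation}\label{eq:depoi}
\E\Big|\sum_{j\le M'}W^n(\by|\bX_j)-\sum_{j\le M}W^n(\by|\bX_j)\Big|=\bar P(\by)\,\E|M'-M|\le\sqrt M\,\bar P(\by).
\end{equation}
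Define the finite measure
\[
\eta_\by(ds)=\frac{J^n\big(\bX\in\cT,\ L(\bX,\by)-\log M\in ds\,\big|\,\bY=\by\big)}{P^n(\cT)}.
\]
Whenever $W^n(\by|\bx)>0$, we have $P^n(\bx)=e^{-L(\bx,\by)}J^n(\bx|\by)$. Hence the points $s_j=L(\bX_j,\by)-\log M$, over those $j\le M'$ with $W^n(\by|\bX_j)>0$, form a Poisson process with intensity $e^{-s}\eta_\by(ds)$. By Lemma~\ref{lem:tilt},
\begin{equation}\label{eq:weight}
\frac1M W^n(\by|\bX_j)=Q^n(\by)\,M^{-\rho}e^{n\Lambda(\rho)}\,e^{s_j/\lambda}.
\end{equation}
Dividing \eqref{eq:depoi} by $M$ and summing over $\by$ therefore gives
\[
\Big|\Delta_n-M^{-\rho}e^{n\Lambda(\rho)}\,\E[\Psi(\eta_\bY)]\Big|\le M^{-1/2},\qquad \bY\sim Q^n.
\]
Now $M^{-\rho}e^{n\Lambda(\rho)}\sim e^{-n\sfE}$, $\sfE<R/2$, and $K_n$ is of polynomial order. It remains to prove that
\begin{equation}\label{eq:goal}
\E[\Psi(\eta_\bY)]\sim K_n.
\end{equation}

\subsection{Typical Outputs}\label{sub:typ}

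Call $\by$ \emph{admissible} if each value $k$ of $C$ occurs exactly $n\pi_k$ times in it. This event has probability $\omega_n$, and $\eta_\by=0$ off it. Writing $\E'$ for expectation given admissibility,
\begin{equation}\label{eq:adm}
\E[\Psi(\eta_\bY)]=\omega_n\E'[\Psi(\eta_\bY)].
\end{equation}
All quantities below depend on $\by$ only through its type. Under $\E'$ we may therefore take the $Y_i$ to be independent, with $n\pi_k$ of them drawn from $Q(\cdot|C=k)$. The central limit theorem gives
\begin{equation}\label{eq:outer}
(Z_n,Z_{0,n}):=\frac1{\sqrt n}\sum_{i=1}^n\big(\E[\xi(X)|Y=Y_i]-\E\xi(X),\ b(Y_i)-\E b(Y)\big)\ \Rightarrow\ (Z,Z_0).
\end{equation}

Let $\Xi_n=\sum_i\xi(X_i)-n\E\xi(X)\in\bbZ^d$. Once the component counts are correct, $\bX\in\cT$ is equivalent to $\Xi_n=0$. We repeatedly use the local limit theorem, Lemma~\ref{lem:llt} in Appendix~\ref{app:llt}, whose hypothesis \eqref{eq:aper} is supplied by Lemma~\ref{lem:struct}. Conditioning on the components and applying it gives
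\begin{equation}\label{eq:PT}
P^n(\cT)\sim\omega_n\,n^{-d/2}\varphi_{A_0}(0).
\end{equation}
(Densities in dimension zero equal $1$.)

Let $\cG_n$ be the set of admissible $\by$ whose type is within $n^{-1/3}$ of $Q$. By Hoeffding's inequality, the other admissible outputs have probability $O(e^{-cn^{1/3}})$ for some $c>0$. By Lemma~\ref{lem:psi}(b), $\Psi(\eta_\by)\le3P^n(\cT)^{-1/\lambda}$, which is polynomial in $n$. Those outputs can thus be ignored in \eqref{eq:goal}.

Call a sequence of outputs $\by\in\cG_n$, indexed by any infinite set of block-lengths, \emph{convergent} if $(Z_n,Z_{0,n})$ tends to a limit $(z,z_0)$. An error term that vanishes along every convergent sequence vanishes uniformly over those $\by\in\cG_n$ for which $(Z_n,Z_{0,n})$ lies in a given compact set. By \eqref{eq:outer}, it then vanishes in probability.

Fix a convergent sequence and let $\bX\sim J^n(\cdot|\by)$. Put $\varepsilon=\ell-a-b$ and $S_n=\sum_i\varepsilon(X_i,y_i)$. The least-squares residual $\varepsilon$ satisfies $\E[\varepsilon|Y]=0$ and $\E[\varepsilon\,\xi(X)]=0$. Consequently,
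\begin{equation}\label{eq:inner}
n^{-1/2}(\Xi_n,S_n)\ \Rightarrow\ \mathcal N\big((z,0),\diag(A,\sigma^2)\big).
\end{equation}
On the event $\Xi_n=0$,
\begin{equation}\label{eq:L}
L-\log M=S_n+\sqrt n\,Z_{0,n}+nr-\log M.
\end{equation}
For large $n$, every letter $y$ occurs at least $nQ(y)/2$ times in every $\by\in\cG_n$. Hence Lemma~\ref{lem:struct}(b) gives \eqref{eq:aper} with constants that are uniform over $\cG_n$. Lemma~\ref{lem:llt} and \eqref{eq:PT} now show that
\begin{equation}\label{eq:mass}
\Omega_n(\by):=\omega_n\,\eta_\by(\bbR)\ \to\ \Omega(z),
\end{equation}
and that $\Omega_n$ is bounded on $\cG_n$, uniformly in $n$.

\subsection{Rates at and Above the Critical Rate}\label{sub:high}

Here $\lambda=2$. By Lemma~\ref{lem:psi}(a),
\[
\omega_n^{1/2}\,\Psi(\eta_\by)=\Omega_n(\by)^{1/2}\,\Psi(\eta'),
\]
where $\eta'$ is the conditional law of $L-\log M-\log\eta_\by(\bbR)$ given $\by$ and $\Xi_n=0$. The right side is uniformly bounded on $\cG_n$, since $\Psi(\eta')\le3$.

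Along a convergent sequence, $\log\eta_\by(\bbR)=O(\log n)$. By \eqref{eq:inner} and Lemma~\ref{lem:llt}, the conditional law of $S_n/\sqrt n$ given $\Xi_n=0$ tends to $\mathcal N(0,\sigma^2)$. If $R>\Rc=r$, then \eqref{eq:L} shows that all the mass of $\eta'$ escapes to $-\infty$. Lemma~\ref{lem:psi}(d) gives $\Psi(\eta')\to\sqrt{2/\pi}$.

If $R=\Rc$, then $\eta'$, rescaled by $n^{-1/2}$, tends to $\mathcal N(z_0,\sigma^2)$. Unless $\sigma=z_0=0$, Lemma~\ref{lem:psi}(d) gives
\[
\Psi(\eta')\to\sqrt{(2/\pi)\,\Phi(-z_0/\sigma)}.
\]
If $\sigma=0$, then $\tau>0$ by Lemma~\ref{lem:struct}(c). In that case $Z_0$ has no atom, and compact sets avoiding $z_0=0$ suffice. In all cases, \eqref{eq:adm}, \eqref{eq:outer}, \eqref{eq:mass}, boundedness and the symmetry of $(Z,Z_0)$ give \eqref{eq:goal}.

\subsection{Non-Singular Channels Below the Critical Rate}\label{sub:ns}

Here $\lambda<2$, $r=R$ and $\sigma>0$. Write $\ell=a^\circ+b^\circ+\zeta$ as in Lemma~\ref{lem:struct}(a), and put
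\[
B_n=\sum_i\zeta(X_i,y_i)\in\bbG,\qquad\theta(\by)=\sum_ib^\circ(y_i)+n\E a^\circ(X)-\log M.
\]
For admissible $\by$, we have $\theta(\by)\in\theta_n+\bbH$, and $L-\log M=B_n+\theta(\by)$ on the event $\Xi_n=0$. The function $a-a^\circ$ equals $v\cdot\xi$ plus a function of $C$, for a fixed vector $v$. Hence, for every value of $\Xi_n$,
\[
B_n+\theta(\by)=S_n+\sqrt n\,Z_{0,n}+v\cdot\Xi_n+nR-\log M.
\]
By \eqref{eq:inner}, along a convergent sequence $n^{-1/2}(\Xi_n,B_n+\theta(\by))$ has a Gaussian limit. Its density at the origin is $\varphi_A(z)\varphi_{\sigma^2}(z_0)$, because the shear by $v$ has determinant one.

Let $\gamma=\Omega(Z_n)\varphi_{\sigma^2}(Z_{0,n})/(\omega_n\sqrt n)$, so that $\log\gamma=O(\log n)$ along the sequence. Let $\eta'$ be the image of $\eta_\by/\gamma$ under $s\mapsto s-\log\gamma$. Apply Lemma~\ref{lem:llt} with $u_n=\log\gamma-\theta(\by)$, and use \eqref{eq:PT}. This shows that $\eta'$ has uniformly bounded mass on unit intervals, and that
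\[
\eta'-m_{\theta(\by)-\log\gamma+\bbG}\to0\quad\text{vaguely}.
\]
Passing to subsequences on which $\theta(\by)-\log\gamma$ converges modulo $\bbG$, we obtain from Lemma~\ref{lem:psi}(a) and (c) that
\begin{equation}\label{eq:local}
\Psi(\eta_\by)=\gamma^{1/\lambda}\big(F(\theta(\by)-\log\gamma)+o(1)\big).
\end{equation}
The first assertion of Lemma~\ref{lem:llt} and Lemma~\ref{lem:psi}(b) also show that $(\omega_n\sqrt n)^{1/\lambda}\Psi(\eta_\by)$ is uniformly bounded on $\cG_n$.

To average \eqref{eq:local}, we claim that under $\E'$
\begin{equation}\label{eq:equi}
\big(Z_n,\ Z_{0,n},\ \theta(\bY)-\theta_n \bmod\bbG\big)\ \Rightarrow\ (Z,Z_0,U).
\end{equation}
Only $\bbG=h\bbZ$ needs proof. A non-trivial character of $\bbH/\bbG$ has the form $s\mapsto e^{its}$ with $t\in(2\pi/h)\bbZ$. By Lemma~\ref{lem:struct}(a), $e^{itb^\circ(Y)}$ is then non-constant given $C=k$, for some $k$. Consider the joint Fourier transform of the left side of \eqref{eq:equi}, at this character and at any fixed frequency for $(Z_n,Z_{0,n})$. It is a product of $n$ factors, and $n\pi_k$ of them have modulus bounded away from $1$ for large $n$. It therefore tends to zero. The trivial character is covered by \eqref{eq:outer}, which proves \eqref{eq:equi}.

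Finally, pass to subsequences on which $\theta_n+\log(\omega_n\sqrt n)$ converges modulo $\bbG$. Since $F$ is continuous and periodic, \eqref{eq:local}, \eqref{eq:equi} and boundedness yield
\[
\E'[\Psi(\eta_\bY)]=\E\big[\gamma_n^{1/\lambda}F(\theta_n+U-\log\gamma_n)\big]+o\big((\omega_n\sqrt n)^{-1/\lambda}\big).
\]
With \eqref{eq:adm}, this is \eqref{eq:goal}.

\subsection{Singular Channels Below the Critical Rate}\label{sub:s}

Here $\lambda<2$, $r=R$, $\sigma=0$ and $\tau>0$. For admissible $\by$, \eqref{eq:L} shows that $\eta_\by$ is concentrated at the single point
\[
B(\by)=\sqrt n\,Z_{0,n}+nR-\log M\ \in\ \theta_n+\bbH.
\]
Put $\tilde B=B(\by)+\log\omega_n$. Then
\begin{equation}\label{eq:sing}
\Psi(\eta_\by)=\omega_n^{-1/\lambda}f\big(\Omega_n(\by),\tilde B\big),\qquad f(w,s)=e^{s/\lambda}\mu(we^{-s}).
\end{equation}
The function $f$ is continuous. Since $\mu(t)\le\min\{2t,\sqrt t\}$ and $1<\lambda<2$, there is $c>0$ such that $f(w,s)=O(e^{-c|s|})$ uniformly for bounded $w$.

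We now apply Lemma~\ref{lem:llt} to the output sequence, under $\E'$. There is no $\Xi_n$, the local variable is $\sum_ib(Y_i)$ translated into $\bbH$, and $G_n=Z_n$. The hypotheses hold by Lemma~\ref{lem:struct}(c) and \eqref{eq:outer}. The lemma shows that $\tilde B$ falls in any unit interval with probability $O(n^{-1/2})$. Thus the event $|\tilde B|>k$ contributes $O(e^{-ck}n^{-1/2})$ to the mean of $f$. The lemma also shows that, for fixed $k$,
\[
\lim_{k'\to\infty}\limsup_{n\to\infty}\sqrt n\;\E'\big[1\{|\tilde B|\le k,\ |Z_n|>k'\}\big]=0.
\]
On $\cG_n\cap\{|\tilde B|\le k,\ |Z_n|\le k'\}$, the difference $\Omega_n-\Omega(Z_n)$ tends to zero uniformly, by \eqref{eq:mass}. We may therefore replace $\Omega_n$ by $\Omega(Z_n)$, and truncate $f$ in $s$, at a cost that is an arbitrarily small multiple of $n^{-1/2}$. Then \eqref{eq:llt} gives
\[
\sqrt{2\pi n\tau^2}\;\E'\big[f(\Omega_n,\tilde B)1_{\cG_n}\big]=\E\Big[\int f(\Omega(Z),s)\,m_{\theta_n+\log\omega_n+\bbH}(ds)\,\Big|\,Z_0=0\Big]+o(1).
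\]
A translation shows that $\int f(w,s)\,m_{\theta+\bbH}(ds)=w^{1/\lambda}F_0(\theta-\log w)$. Together with \eqref{eq:adm} and \eqref{eq:sing}, this proves \eqref{eq:goal} in the last case. \hfill$\blacksquare$

\section{Proof of Theorem~\ref{thm:gen}}\label{sec:gen}

\subsection{The Parameters}

Let $w=dP_{XY}/d(P\times P_Y)$ and $u_\lambda(y)=\int w(x,y)^\lambda P(dx)$. By the definition of Sibson's information, $\Lambda(\rho):=\rho I_\lambda=\log\int u_\lambda^{1/\lambda}dP_Y$. Put $\sfE=\rho R-\Lambda(\rho)$ and
\[
dQ=e^{-\Lambda(\rho)}u_\lambda^{1/\lambda}\,dP_Y,\qquad \ell=\log\frac{w^\lambda}{u_\lambda},\qquad dJ=e^{\ell}\,d(P\times Q).
\]
Then $w=(dQ/dP_Y)\,e^{\ell/\lambda+\Lambda(\rho)}$, which is the identity behind \eqref{eq:weight}.

By H\"older's inequality, $u_\lambda^{1/\lambda}$ is log-convex in $\rho$, so its difference quotients are monotone. We may therefore differentiate under the integral sign, which gives $\Lambda'(\rho)=\E\ell=:r$ and $\Lambda'(0)=I$. Hence the maximizer satisfies $\lambda>1$ and $r\le R$, with $r=R$ if $\lambda<2$. The cases $R<\Rc$, $R=\Rc$ and $R>\Rc$ are to be read as $\lambda<2$, as $\lambda=2$ with $r=R$, and as $\lambda=2$ with $r<R$.

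The variable $\ell$ has finite variance. Indeed $\E e^{-\ell}\le1$. With $\lambda'=(1+\delta)\lambda$, Jensen's inequality gives
\[
\E e^{\delta\ell/\lambda'}\le\E\big[\E[e^{\delta\ell}|Y]^{1/\lambda'}\big]=e^{-\Lambda(\rho)}\int u_{\lambda'}^{1/\lambda'}dP_Y<\infty.
\]
Let $D$ be the difference of two copies of $\ell$ that share $Y$ and are conditionally independent given $Y$. Let $\bbG$ be the smallest closed subgroup carrying $D$. Let $\bbH$ be the smallest closed subgroup carrying the difference of two independent copies of $\ell$, and let $\theta_n+\bbH$ be the coset carrying $L-\log M$.

Take $a=a^\circ=0$ and $b(Y)=\E[\ell|Y]$. If $\bbG=h\bbZ$, take $b^\circ(Y)=\frac h{2\pi}\arg\E[e^{2\pi i\ell/h}|Y]$. Otherwise take $b^\circ=b$. Then $\zeta=\ell-b^\circ$ lies in $\bbG$ almost surely. By the minimality of $\bbG$, the function $\chi(t)=\E[1-\cos tD]$ has no zero in $\widehat\bbG\setminus\{0\}$, and the same holds for $\bbH$. Parts (b) and (c) of Lemma~\ref{lem:struct} follow as in Appendix~\ref{app:tilt}.

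\subsection{Changes to the Argument}

Section~\ref{sub:poi} holds with densities in place of mass functions. Now $\Omega_n=\omega_n=1$ and there is no $\Xi_n$. Section~\ref{sub:s} and the proof of \eqref{eq:equi} involve only i.i.d.\ sums of finite variance, and apply without the restriction to $\cG_n$.

For the remaining steps, replace $\cG_n$ by the initial segments of one realization of an infinite i.i.d.\ sequence $Y_1,Y_2,\dots$ with law $Q$. For almost every realization, the strong law gives Lindeberg's condition and the convergence of the variances. This proves \eqref{eq:inner}.

Let $\nu$ be the law of $D$, and let $\nu_n$ be the average of its conditional laws given $Y=Y_i$ over $i\le n$. Almost surely, $s^2\nu_n(ds)\to s^2\nu(ds)$ weakly. For bounded $t$, the functions $s\mapsto(1-\cos ts)/(ts)^2$ are uniformly bounded and equicontinuous. Hence $t^{-2}\int(1-\cos ts)\,\nu_n(ds)\to t^{-2}\chi(t)$ uniformly for bounded $t\ne0$, which proves \eqref{eq:aper}.

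The limits in Section~\ref{sub:high}, and \eqref{eq:local}, thus hold almost surely along every subsequence on which $Z_{0,n}$ converges. The error terms therefore vanish in probability. For $\lambda=2$ we still have $\Psi(\eta_\bY)\le3$.

In Section~\ref{sub:ns}, boundedness is replaced by uniform integrability. Lemma~\ref{lem:psi}(b) and \eqref{eq:esseen} give, for a fixed compact set $\mathcal K\subset\widehat\bbG$,
\[
\E\big[\sqrt n\,\Psi(\eta_\bY)^\lambda\big]=O\Big(\sqrt n\int_{\mathcal K}\big(\E\big|\E[e^{it\ell}|Y]\big|\big)^ndt\Big)=O\Big(\sqrt n\int_{\mathcal K}(1-\chi(t))^{n/2}dt\Big)=O(1).
\]
Since $\lambda>1$, the variables $n^{1/(2\lambda)}\Psi(\eta_\bY)$ are uniformly integrable. \hfill$\blacksquare$

\section{Comparisons with Optimized Codebooks}\label{sec:opt}

Yagli and Cuff \cite{yc} leave open whether an optimized codebook can have a better exponent than a random one. He, Pradhan and Winter \cite{hpw} show that it can at high rates. They also give a converse for noisy channels, and matching bounds for noiseless channels at low rates. We do not determine the optimal exponent in general. This section gives two converses below the critical rate.

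\subsection{Singular Channels}

The first converse uses the integrality of the induced probabilities, which \cite{hpw} exploits for noiseless channels. It applies, for instance, to the erasure channel, and to constant-composition codebooks on the Z-channel.

\begin{prop}
In either ensemble, if $\bbG=\{0\}$ and $I<R<\Rc$, then $\min_{\scrC\in\cT^M}\sfV(\scrC)=\Theta(\Delta_n)$.
\end{prop}

\begin{proof}
The minimum is at most $\Delta_n$. For the converse, fix an admissible $\by$. By \eqref{eq:weight}, each codeword in $\cT$ contributes either $0$ or
\[
v(\by)=Q^n(\by)M^{-\rho}e^{n\Lambda(\rho)}e^{B(\by)/\lambda}
\]
to the induced probability of $\by$. On the other hand, $\bar P(\by)=v(\by)\,\eta_\by(\bbR)e^{-B(\by)}$. Every codebook therefore satisfies
\[
\sfV(\scrC)\ge M^{-\rho}e^{n\Lambda(\rho)}\,\omega_n\,\E'\Big[e^{B(\bY)/\lambda}\dist\big(\eta_\bY(\bbR)e^{-B(\bY)},\bbZ\big)\Big].
\]
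This is the expectation evaluated in Section~\ref{sub:s}, with $\mu(t)$ replaced by $\dist(t,\bbZ)$. That section used only the continuity of $\mu$ and the bound $\min\{2t,\sqrt t\}$, and both hold for $\dist(t,\bbZ)$. The resulting analogue of $F_0$ is continuous and periodic. It is positive because $\dist(t,\bbZ)=t$ for $t\le\frac12$. The lower bound is thus of order $K_ne^{-n\sfE}$.
\end{proof}

\subsection{The Binary Symmetric Channel}

The second converse plays the non-negativity of a kernel against its positive definiteness, in the spirit of \cite{ck,ns}.

\begin{prop}\label{prop:bsc}
In Example~\ref{ex:bsc}, let $I<R<\Rc$ and fix $\delta\in(p_2,p_\lambda)$. For a codebook $\scrC$ of size $M$, let $\mathsf L_\delta$ be the largest number of codewords, counted with multiplicity, at Hamming distance $\lfloor n\delta\rfloor$ from a single point. Then, uniformly in $\scrC$,
\[
\sfV(\scrC)\ge\mathsf L_\delta^{-1}\,e^{-nD(\delta\|p)-o(n)}.
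\]
In particular, codebooks with $\mathsf L_\delta=e^{o(n)}$ for every $\delta\in(p_2,p_\lambda)$ have exponent at most $\sfE$.
\end{prop}

\begin{proof}
Densities and inner products are taken with respect to the uniform distribution on $\{0,1\}^n$. Start a random walk at a uniformly chosen codeword, and let each coordinate flip at rate one. At the time $t$ with $\tanh t=p/(1-p)$, the walk has the induced output distribution. Its transition operators $\Pi_u$ are self-adjoint, fix the constants, and have spectrum in $[e^{-2nu},1]$.

Let $j=\lfloor n\delta\rfloor$, and let $T$ be the first time at which the walk is at distance $j$ from its starting point. By symmetry, the displacement at time $T$ is uniform among the vectors of weight $j$, and is independent of $T$. Let $g$ be the density of the position at time $T$. Its values are integer multiples of
\[
s=\frac{2^n}{M\binom nj}=e^{n(H_2(p_\lambda)-H_2(\delta))+o(n)}.
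\]
Hence $\|g\|_2^2\ge s$ and $\|g\|_\infty=\mathsf L_\delta s$. The mean of $g-1$ at the position of the walk at time $t$ is at most $\|g\|_\infty\sfV(\scrC)$. Thus, for $0<\epsilon<t$,
\begin{align}
\mathsf L_\delta\,s\,\sfV(\scrC)&\ge\E\big[1\{T\le t\}\,\langle g-1,\Pi_{t-T}(g-1)\rangle\big]-\bbP[T>t]\label{eq:sm}\\
&\ge\bbP[t-\epsilon<T\le t]\,e^{-2n\epsilon}(s-1)-\bbP[T>t],\label{eq:psd}
\end{align}
where \eqref{eq:sm} uses the strong Markov property and $g\ge0$, and \eqref{eq:psd} uses the bound on the spectrum.

The Chernoff bound gives $\bbP[T>t]\le e^{-nD(\delta\|p)}$. The displacement at time $t$ has weight $j$ with probability $e^{-nD(\delta\|p)-o(n)}$. Given such a displacement, the coordinates are independent bridges. Each bridge is a difference of two monotone counting processes with continuous means, so the law of large numbers holds uniformly in time. The normalized weight at time $u$ therefore converges in probability, uniformly on $[0,t]$, to
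\[
\psi(u)=\delta\,\frac{\sinh u\,\cosh(t-u)}{\sinh t}+(1-\delta)\,\frac{\sinh u\,\sinh(t-u)}{\cosh t}.
\]
We have $\psi(t)=\delta$. Because $\delta>p_2$,
\[
\psi'(u)\ge\frac{\cosh(t-2u)}{\sinh t}\big(\delta-(1-\delta)\tanh^2t\big)>0.
\]
So, with conditional probability tending to one, the weight stays below $j$ up to time $t-\epsilon$. Hence $\bbP[t-\epsilon<T\le t]\ge e^{-nD(\delta\|p)-o(n)}$. For small $\epsilon$, the first term in \eqref{eq:psd} dominates, since $s$ grows exponentially. Divide by $s$ and let $\epsilon\downarrow0$. The last assertion follows by letting $\delta\uparrow p_\lambda$.
\end{proof}

\begin{rem}
We do not know whether the factor $\mathsf L_\delta^{-1}$ can be removed from Proposition~\ref{prop:bsc}. Removing it would show that $\sfE$ is the optimal exponent of the binary symmetric channel for all $R\in(I,\Rc)$.
\end{rem}

\appendices

\section{Properties of the Tilted Distribution}\label{app:tilt}

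\begin{lemma}\label{lem:tilt}
The maximizer in \eqref{eq:Lambda} is unique, has support $\cE$, and is continuous in $\lambda$, with $J_1=P_{XY}$. If $\bx\in\cT$ and $W^n(\by|\bx)>0$, then
\begin{equation}\label{eq:W}
W^n(\by|\bx)=Q^n(\by)\exp\big(L(\bx,\by)/\lambda+n\Lambda(\rho)\big).
\end{equation}
With $\lambda$ chosen as in Definition~\ref{def:tilt}, and $S$ ranging as in \eqref{eq:Lambda},
\begin{equation}\label{eq:E}
\sfE=\min_S\Big\{D(S\|P_{XY})+\tfrac12\big[R-D(S\|P\times S_Y)\big]_+\Big\}\le\frac{R-I}2.
\end{equation}
\end{lemma}

\begin{proof}
The objective in \eqref{eq:Lambda} equals $(1-\rho)H(S)+\rho H(S_Y)$ plus a linear function of $S$. It is strictly concave, which gives uniqueness and hence continuity. In particular $r(\lambda)$ is continuous with $r(1)=I$, so $\lambda$ can be chosen as in Definition~\ref{def:tilt}. If $S$ vanishes on an edge, the derivative of the objective in the direction of $P_{XY}$ is $+\infty$. Thus $J$ has support $\cE$, and the Lagrange condition reads
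\begin{equation}\label{eq:lagr}
\ell(x,y)=\lambda\log\frac{W(y|x)}{Q(y)}-c(x)\quad\text{on }\cE,\qquad c\in\cA.
\end{equation}
Substituting into \eqref{eq:Lambda} gives $\Lambda(\rho)=\E[\log(W/Q)-\ell/\lambda]=\E c(X)/\lambda$. Since $\sum_ic(x_i)=n\E c(X)$ on $\cT$, \eqref{eq:W} follows.

We have $\frac12[u]_+\ge\rho u$ for all real $u$. So the expression minimized in \eqref{eq:E} is at least $\rho R-\Lambda(\rho)$. Equality holds at $S=J$, by the choice of $\lambda$. Taking $S=P_{XY}$ gives the last inequality.
\end{proof}

\begin{lemma}\label{lem:struct}
\begin{enumerate}
\item[(a)] One can write $\ell(x,y)=a^\circ(x)+b^\circ(y)+\zeta(x,y)$ on $\cE$, where $a^\circ\in\cA$ and the values of $\zeta$ generate $\bbG$. The group $\bbH$ is generated by $\bbG$ and the differences $b^\circ(y)-b^\circ(y')$ over pairs $y,y'$ with the same value of $C$.
\item[(b)] On each compact subset of $[-\pi,\pi]^d\times\widehat\bbG$ there is $c>0$ such that
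\[
\E\Big[1-\big|\E[e^{it\cdot(\xi,\zeta)}|Y]\big|^2\Big]\ge c|t|^2.
\]
The same holds with $C$ in place of $Y$. The matrices $A$ and $A_0$ are positive definite.
\item[(c)] We have $\sigma=0$ if and only if $\bbG=\{0\}$. If $\sigma=0$ and $R\le\Rc$, then $\tau>0$ and $\bbH\ne\{0\}$. In that case, on each compact subset of $\widehat\bbH$ there is $c>0$ such that $\E[1-|\E[e^{itb(Y)}|C]|^2]\ge ct^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) In the i.i.d.\ case, choose a neighbor $x_y$ of each $y$, and put $a^\circ=0$ and $b^\circ(y)=\ell(x_y,y)$. In the constant-composition case, choose a spanning tree of each component, and choose $a^\circ,b^\circ$ so that $\zeta=0$ on these trees. The alternating sums of $\ell$ and of $\zeta$ around a cycle agree. The value of $\zeta$ at an edge outside the trees is the alternating sum around the cycle that it closes. So in both cases the values of $\zeta$ generate $\bbG$. Modulo $\bbG$, each generator of $\bbH$ is a difference $b^\circ(y)-b^\circ(y')$. Adding these along paths gives the claim about $\bbH$.

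(b) The left side is $\chi(t)=\E[1-\cos(t\cdot D)]$, where $D$ is the difference of two copies of $(\xi,\zeta)$ that are conditionally independent given $Y$. Suppose that $\chi(t',t_0)=0$. Then $t'\cdot\xi(x)+t_0\zeta(x,y)$ is constant modulo $2\pi$ over the neighbors $x$ of each $y$. Moving along the trees from the reference letters gives $t'\cdot\xi(x)\equiv0$ for all $x$, so $t'=0$. Each $y$ has an edge on which $\zeta=0$. Hence $t_0\zeta\equiv0$ on $\cE$, which forces $t_0=0$ in $\widehat\bbG$.

Thus $\chi$ vanishes only at the origin. If $\E[(t\cdot D)^2]=0$ for some $t\ne0$ in the span of the domain, then $\chi$ would vanish on a whole line. So this quadratic form is positive definite on that span, and in particular $A$ is positive definite. Taylor's formula near the origin, and compactness elsewhere, give the bound. Replacing $Y$ by $C$ can only increase the left side, by Jensen's inequality, and $A_0\succeq A$.

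(c) Both conditions say that $\ell=a+b$ on $\cE$. Suppose that they hold, that $R\le\Rc$, and that $\tau=0$. Then $b$ is a function of $C$, so $\ell$ agrees on $\cE$ with a member of $\cA$. By \eqref{eq:lagr}, so does $\log(J/P_{XY})=\ell-\log(W/Q)$. The normalization, or the constraint $J_X=P$, forces $J=P_{XY}$. Then $R=r=I$, a contradiction. Finally, $b-b^\circ$ is a function of $C$. By (a), the differences of $b$ at equal values of $C$ therefore generate $\bbH$, and the last bound follows as in (b).
\end{proof}

\section{The Poisson Mean Deviation}\label{app:psi}

For a measure $\eta$ on $\bbR$, put $\|\eta\|=\sup_u\eta([u,u+1])$.

\begin{lemma}\label{lem:psi}
\begin{enumerate}
\item[(a)] If $\gamma>0$ and $\eta'$ is the image of $\eta/\gamma$ under $s\mapsto s-\log\gamma$, then $\Psi(\eta)=\gamma^{1/\lambda}\Psi(\eta')$.
\item[(b)] $\Psi(\eta)\le3\eta(\bbR)^{1/\lambda}$. If $\lambda<2$, then $\Psi(\eta)=O(\|\eta\|^{1/\lambda})$, with a constant that depends only on $\lambda$.
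\item[(c)] If $\lambda<2$, $\sup_n\|\eta_n\|<\infty$ and $\eta_n\to\eta$ vaguely, then $\Psi(\eta_n)\to\Psi(\eta)$.
\item[(d)] Let $\lambda=2$, and let $\eta_n$ be probability measures with $\eta_n([-k,k])\to0$ for every $k$ and $\eta_n((-\infty,0])\to q$. Then $\Psi(\eta_n)\to\sqrt{2q/\pi}$.
\item[(e)] If $\lambda<2$ and $\eta$ is Lebesgue measure, then $\Psi(\eta)=c_\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows by translating the Poisson process. By superposition, $|\Psi(\eta+\tilde\eta)-\Psi(\eta)|\le\Psi(\tilde\eta)$. Bound the contribution of the positive half-line by twice its mean, and that of the negative half-line by its standard deviation. This gives
\begin{equation}\label{eq:split}
\Psi(\eta)\le2\int_{s>0}e^{-\rho s}\eta(ds)+\Big(\int_{s\le0}e^{(1-2\rho)s}\eta(ds)\Big)^{1/2}.
\end{equation}
Part (b) follows from \eqref{eq:split}, after using (a) to normalize $\eta(\bbR)$ or $\|\eta\|$ to one.

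(c) By \eqref{eq:split}, restricting the measures to $[-k,k]$ changes $\Psi$ by an amount that tends to zero as $k\to\infty$, uniformly in $n$. Choose $k$ so that $\pm k$ are not atoms of $\eta$. The restricted measures converge weakly. The corresponding compound Poisson variables then converge in law and have bounded variances, so their first absolute moments converge.

(d) Choose $k_n\to\infty$ with $\eta_n([-k_n,k_n])\to0$. By \eqref{eq:split}, the half-line $[-k_n,\infty)$ is negligible. The remaining compensated sum has jumps of size at most $e^{-k_n/2}$ and variance $\eta_n((-\infty,-k_n))\to q$. Its characteristic function therefore tends to $e^{-qt^2/2}$, and its first absolute moment tends to $\sqrt{2q/\pi}$.

(e) The jumps $u=e^{s/\lambda}$ have intensity $\lambda u^{-\lambda-1}du$. For $t>0$, the characteristic function of the compensated sum is thus $e^{-wt^\lambda}$, where $w=|\Gamma(1-\lambda)|e^{i\pi(1-\lambda/2)}$ has positive real part. The identity $|u|=\frac2\pi\int_0^\infty(1-\cos tu)\,t^{-2}dt$ gives
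\[
\Psi(\eta)=\frac2\pi\operatorname{Re}\int_0^\infty\frac{1-e^{-wt^\lambda}}{t^2}\,dt=\frac2\pi\,\Gamma\Big(1-\frac1\lambda\Big)\,|\Gamma(1-\lambda)|^{1/\lambda}\sin\frac\pi\lambda.
\]
By the reflection formula, this equals $c_\lambda$.
\end{proof}

\section{A Local Limit Theorem}\label{app:llt}

The following is a version of the classical local limit theorem in which some coordinates are observed only on the Gaussian scale. The proof is the standard Fourier argument, cf.\ \cite{stone} and \cite[Chapter 10]{breiman}.

\begin{lemma}\label{lem:llt}
Let $\bbK$ be $\bbR$ or $h\bbZ$. Let $(\Xi_n,B_n,G_n)\in\bbZ^d\times\bbK\times\bbR^{d'}$ be a sum of $n$ independent random vectors. Let $\phi_{n,i}$ be the characteristic function of the first $d+1$ coordinates of the $i$th summand. Suppose that, on each compact subset of $[-\pi,\pi]^d\times\widehat\bbK$, there is $c>0$ such that for large $n$
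\begin{equation}\label{eq:aper}
\sum_{i=1}^n\big(1-|\phi_{n,i}(t)|^2\big)\ge cn|t|^2.
\end{equation}
Then $\sup_u\bbP[\Xi_n=0,\ u\le B_n\le u+1]=O(n^{-(d+1)/2})$, with a constant that depends only on $d$, $\bbK$ and the constants in \eqref{eq:aper}.

Suppose further that $\Cov G_n$ is bounded and that, for some real numbers $u_n$, the vector $(\Xi_n/\sqrt n,(B_n-u_n)/\sqrt n,G_n)$ converges in law to a Gaussian vector $(\Xi,B,G)$. Then $(\Xi,B)$ has a density $p$. For every bounded continuous $g(s,v)$ that vanishes for large $|s|$,
\begin{equation}\label{eq:llt}
n^{\frac{d+1}2}\,\E\big[1\{\Xi_n=0\}\,g(B_n-u_n,G_n)\big]=p(0)\int\E[g(s,G)\,|\,\Xi=0,B=0]\;m_{-u_n+\bbK}(ds)+o(1).
\end{equation}
Both assertions also hold without the coordinate $B_n$, with $d$ in place of $d+1$.
\end{lemma}

\begin{proof}
Apply the inequality $1-\cos x\le2(1-\cos(x+y))+y^2$ to the symmetrized summands. With \eqref{eq:aper}, it gives
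\begin{equation}\label{eq:dom}
\big|\E e^{it\cdot(\Xi_n,B_n)+iv\cdot G_n}\big|\le\exp\big(-\tfrac14cn|t|^2+\tfrac12v^{\mathsf T}(\Cov G_n)v\big)
\end{equation}
on the same compact sets. Taking $v=0$ and rescaling $t$ shows that $(\Xi,B)$ is non-degenerate.

Let $\bbK=\bbR$. The function $f(s)=(\sin^2s+\sin^2\sqrt2s)/s^2$ is positive and integrable. Its transform $\hat f(t)=\int f(s)e^{-its}ds$ is continuous and has compact support. Writing $t=(t',t_0)$, Fourier inversion gives
\begin{multline}\label{eq:inv}
\E\big[1\{\Xi_n=0\}f(B_n-u)\,e^{iw(B_n-u)+iv\cdot G_n}\big]\\
=\frac1{(2\pi)^{d+1}}\int_{[-\pi,\pi]^d\times\bbR}\hat f(t_0-w)\,\E e^{it\cdot(\Xi_n,B_n-u)+iv\cdot G_n}\,dt.
\end{multline}
With $w=0$ and $v=0$ we obtain, for a fixed compact set $\mathcal K$ and without using \eqref{eq:aper},
\begin{equation}\label{eq:esseen}
\sup_u\bbP[\Xi_n=0,\ u\le B_n\le u+1]=O\Big(\int_{\mathcal K}\prod_i|\phi_{n,i}(t)|\,dt\Big).
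\end{equation}
The first assertion follows from \eqref{eq:esseen} and \eqref{eq:aper}.

Next take $u=u_n$ in \eqref{eq:inv}, multiply by $n^{(d+1)/2}$, and substitute $t/\sqrt n$ for $t$. By \eqref{eq:dom} and dominated convergence, the result tends to
\[
\hat f(-w)\,p(0)\,\E[e^{iv\cdot G}\,|\,\Xi=0,B=0].
\]
By L\'evy's continuity theorem, the finite measures $n^{(d+1)/2}f(s)\,\bbP[\Xi_n=0,\ B_n-u_n\in ds,\ G_n\in dv]$ converge weakly to $p(0)f(s)\,ds\;\bbP[G\in dv\,|\,\Xi=0,B=0]$. Integrating the bounded continuous function $g/f$ proves \eqref{eq:llt}.

If $\bbK=h\bbZ$, use instead the inversion formula on $[-\pi,\pi]^d\times\widehat\bbK$ for the event $\{\Xi_n=0,\ B_n=jh\}$. It gives \eqref{eq:esseen} directly. For integers $j_n$ with $j_nh-u_n$ bounded, the same limiting argument gives
\[
n^{\frac{d+1}2}\,\E\big[1\{\Xi_n=0,\ B_n=j_nh\}\,e^{iv\cdot G_n}\big]\to h\,p(0)\,\E[e^{iv\cdot G}\,|\,\Xi=0,B=0].
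\]
Pass to subsequences on which $u_n$ converges modulo $h$, apply L\'evy's theorem, and sum over the boundedly many relevant $j_n$. This proves \eqref{eq:llt}. Without $B_n$, use inversion on $[-\pi,\pi]^d$ alone.
\end{proof}

\end{document}
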